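# Disorder-induced broadening of phonon bands in two dimensions: exact line shapes and two distinct crossover frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency phonons of a finite solid form degenerate bands, which disorder broadens. According to the accepted scaling theory, a band of frequency $\omega$ and degeneracy $n_q$ has width $\Delta\omega\sim\sigma\omega\sqrt{n_q/N}$, where $\sigma$ is the disorder strength and $N$ the number of particles. This law is believed to end at a single frequency, at which the bands merge and Rayleigh damping takes over. Here we solve the crossover problem rigorously for scalar vibrations of $L\times L$ lattices with random masses of any fixed contrast. We prove the law with prefactor $1/2$ and a semicircular line shape, and we show that there are two crossovers. In isotropic lattices the bands merge at $\omega_\dagger=L^{-1/2}(\ln L)^{(2-\sqrt2)/4+o(1)}$. Almost all phonons nevertheless obey the law up to the higher frequency $\omega_R=L^{-1/2}(\ln L)^{(\ln2)/4}$. Near $\omega_R$, a fraction $\Phi$ of the phonons have Lorentzian lines with exactly $\Phi$ times the Rayleigh width, where $\Phi$ is an explicit error function of $\ln\omega$. We apply the results to phonon dynamics and to solids with a random bulk modulus.

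## I. Introduction

Long waves control the low-temperature thermodynamics and transport of solids. In a periodic sample their wavevectors are $2\pi p/L$, with $p$ an integer vector. The $n_q$ waves with $|p|^2=q$ form a band, and disorder gives this band a finite width.

Bouchbinder and Lerner [1] obtained $\Delta\omega\sim\sigma\omega\sqrt{n_q/N}$ from first-order perturbation theory and confirmed it numerically. Comparing widths with gaps, they found a crossover frequency $L^{-2/(d+2)}$ in $d>2$ dimensions, above which they expected Rayleigh damping. For $d=2$ they proposed $L^{-1/2}$, noting that this ignores the erratic behavior of $n_q$ without full justification. Later work connected the two regimes by scaling arguments, and the resulting picture is used to interpret simulations [2–4].

Rigorous results address other regimes: finitely many of the lowest eigenvalues [5], or the bulk spectrum of weakly disordered Anderson models [6]. To our knowledge, the following question is unanswered: up to what frequency does the band-width law hold in two dimensions, and how does it turn into Rayleigh's law?

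We answer it for mass disorder of fixed strength. With probability tending to one, a phonon has either a semicircular line of standard deviation $\Delta\omega$ or a Lorentzian line of half-width $\Gamma$, where
$$
\Delta\omega=\frac{\sigma\omega}{2}\sqrt{\frac{n_q}{N}},\qquad \Gamma=\Phi(\kappa)\,\frac{\sigma^2\omega^3}{8}. \tag{1}
$$
The second case has probability $\Phi(\kappa)$. Here $\Phi$ is the standard normal distribution function and
$$
\kappa=\frac{4\log_2(\omega/\omega_R)}{\sqrt{\ln\ln L}},\qquad \omega_R=\frac{(\ln L)^{(\ln 2)/4}}{\sqrt L}. \tag{2}
$$
We also show that the gaps close below $\omega_R$, at a different power of $\ln L$.

Several tools are borrowed. The self-consistent equation below is that of Pastur and Biane [7], and we justify it with the random characteristics of von Soosten and Warzel [8]. Matrix concentration was applied to weak random potentials by Black, Drogin and Hernández [6]. The function $\Phi$ arises from the Erdős–Kac mechanism [9]. Sun [10] found a similar profile for divisor sums in short intervals, by a different method.

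## II. Theory for the broadening of overlapping phonon bands

Consider $N=L^2$ particles on a periodic square lattice, each with one displacement component, obeying $m_x\ddot\phi_x=-(\mathcal M\phi)_x$. The masses $m_x=1+\xi_x$ are independent and identically distributed in a compact subset of $(0,\infty)$. Their law does not depend on $L$, and has mean 1 and variance $\sigma^2>0$. The Hessian $\mathcal M$ is translation invariant, with dispersion
$$
\omega_0^2(k)=|k|^2+Q(k)+O(|k|^6),\qquad \omega_0^2(k)\ge \mathrm{const}\,|k|^2,
$$
where $Q$ is a quartic form. We call the lattice *isotropic* if $Q\propto|k|^4$, as happens for nearest-neighbor and diagonal springs of stiffness $2/3$ and $1/6$. Only Sect. V requires isotropy.

We use the spectral variable $E=(L\omega/2\pi)^2$ and put $\mathcal H=(L/2\pi)^2\mathcal M$. Disorder enters through
$$
\tau_E=\sigma^2E^2/N=\sigma^2L^2\omega^4/(2\pi)^4 .
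$$
The normalized plane wave $e_p$, with $|p|^2=q$, is an eigenvector of $\mathcal H$ with eigenvalue
$$
\varepsilon_p=q+\frac{4\pi^2}{\sigma^2}\tau_q\left[Q(p/|p|)+O(q/N)\right]. \tag{3}
$$
The normal modes satisfy $\mathcal H\psi_j=E_jm\psi_j$ and $\langle\psi_i,m\psi_j\rangle=\delta_{ij}$. The *line* of phonon $p$ is the measure that gives weight $|\langle e_p,m\psi_j\rangle|^2$ to the frequency $\omega_j$.

We study the range $X<E\le2X$ and write $\tau=\tau_X$ and $\ell=\ln X$. Both $L$ and $X$ tend to infinity, with $\tau\le(\ln L)^A$ for an arbitrary fixed $A$. By passing to subsequences, it suffices to treat two cases:

- the *low range* $X\le L^{1-\delta}$ with fixed $\delta>0$, where we set $W=1/2$;
- the *crossover range* $X=L^{1+o(1)}$, where we set $W=L^{1/20}$.

We write $a\lesssim b$ for an inequality up to a constant. We write $a\prec b$ if $|a|\le L^\epsilon b$ for every fixed $\epsilon>0$, outside an event whose probability decays faster than any power of $L$. For example, $\tau\prec1$ and $n_q\prec1$. The symbol $O_P$ denotes a bound in probability.

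For an integer $u\in(X,2X]$, let $P$ project onto the window $\mathcal P=\{p:||p|^2-u|\le W\}$. On this window define
$$
H=D+V,\qquad D=\mathrm{diag}(\varepsilon_p),\qquad V_{pp'}=B_{p-p'}(\tau_u).
$$
Here $B_0=0$, and the other $B_l=\overline{B_{-l}}$ are otherwise independent complex Brownian motions with $\mathbb E|B_l(s)|^2=s$. Appendix A shows that all modes outside the window produce only a common shift.

**Lemma 1.** *There are $c>0$, a coupling of $V$ to the masses, and a real random shift $b\prec\sqrt\tau$ such that the following holds with probability $1-o(1)$, uniformly in $u$. If $|z-u|\le L^c\sqrt\tau$ and $\mathrm{dist}(z,\mathrm{spec}\,H)\ge L^{-c}\sqrt\tau$, then $\mathcal H-(z-b)m$ is invertible and*
$$
\big\|P[\mathcal H-(z-b)m]^{-1}P-(H-z)^{-1}\big\|\le L^{-c}/\sqrt\tau .
$$

Entries of $V$ with equal momentum transfer coincide. Call the window *regular* if the only solutions of $p-p'=r-r'\neq0$ in $\mathcal P$ are $(r,r')=(p,p')$ and $(-p',-p)$. A single band is regular, because two distinct circles meet in at most two points [11].

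Almost all wider windows are regular too. Any other solution gives nonzero integer vectors $l_1=p-p'$, $l_2=p-r$ and $l_3=p+r'$, and its four points are $(l_3\pm l_1\pm l_2)/2$. Subtracting their squared lengths gives $|l_i\cdot l_j|\le2W$ for $i\ne j$. Two of any three lines in the plane make an angle of at most $60^\circ$, so two of the $l_i$ have length at most $4W$. The third has $O(W\sqrt X)$ possible values, and each solution affects $O(W)$ centers $u$. Thus in the crossover range only $O(W^6\sqrt X)=X^{4/5+o(1)}$ centers are irregular, and we discard them.

Put $G(z)=(H-z)^{-1}$ and $M_0(w)=\mathrm{Tr}(D-w)^{-1}$. For each $z$ in the upper half-plane, the equation
$$
z=w-\tau_uM_0(w) \tag{4}
$$
has a unique solution $w$ in that half-plane, analytic in $z$ [7]. Write $\eta=\mathrm{Im}\,z$ and $y=\mathrm{Im}\,M_0(w)$. Appendix B proves the following.

**Lemma 2.** *Uniformly over regular windows:*

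*(i) If $\tau/\eta^2\to0$, then $\eta\,[G_{pp}(z)-(\varepsilon_p-w)^{-1}]\to0$ in probability.*

*(ii) If $\ln(2+\tau y/\eta)/(\eta y)\to0$, then $\mathrm{Im\,Tr}\,G(z)/y\to1$ in probability.*

*(iii) Suppose a real interval $[w_1,w_2]$ contains no eigenvalue of $D$, and $\tau_uM_0'(w_i)\le\delta\to0$. With probability $1-O(\sqrt\delta)$ it has an image interval that contains no eigenvalue of $H$. The image has length at least $(1-\sqrt\delta)(w_2-w_1)$ and endpoints $w_i-\tau_uM_0(w_i)+O_P(\sqrt\tau)$. Disjoint intervals have disjoint images.*

The problem is now reduced to the function $M_0$, and hence to the degeneracies.

## III. Statistics of band degeneracies

The function $n_q/4$ is multiplicative. At a prime $\varpi$ it equals 2 if $\varpi\equiv1\pmod 4$, and 0 if $\varpi\equiv3\pmod 4$. Let $\mathcal S$ be the set of primes $\varpi\equiv1\pmod4$ between $y_0=e^{(\ln\ell)^2}$ and $y_1=e^{\ell/(\ln\ell)^2}$, and let $\nu(q)$ count those that divide $q$. Every nonempty band has $n_q\ge2^{\nu(q)}$. By Mertens' theorem,
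$$
\lambda\equiv\sum_{\varpi\in\mathcal S}\frac2\varpi=\ln\ell-4\ln\ln\ell+o(1).
$$

A multiplicative function with $0\le g(\varpi^k)\le(k+1)^2$ satisfies $\sum_{q\le x}g(q)\lesssim(x/\ln x)\exp\sum_{\varpi\le x}g(\varpi)/\varpi$ [12]. For sums over $1\le q\le3X$ and $0<t\le1$, this gives
$$
\sum_{n_q>0}1\lesssim\frac X{\sqrt\ell},\qquad \sum\sqrt{n_q}\lesssim X\ell^{1/\sqrt2-1},\qquad \sum n_q^2\,t^{\nu(q)}\lesssim X\ell^{2t-1}(\ln\ell)^8. \tag{5}
$$
Combined with Hecke's equidistribution of the angles of Gaussian primes, the same bound gives [13]
$$
\sum_{q}\Big|\sum_{|p|^2=q}e^{ik\arg p}\Big|\le X\ell^{2/\pi-1+o(1)}=o(X) \tag{6}
$$
for each fixed integer $k\neq0$.

We also need correlations between nearby bands. Estermann [14] proved that for fixed $j\ge1$ the mean of $n_qn_{q+j}$ is
$$
\mathfrak S_j=8\sum_{de=j}(-1)^{j+d}/e .
$$
The average of $\mathfrak S_j$ over $j$ is $8\sum_{e\text{ odd}}e^{-2}=\pi^2$. Appendix C proves the following refinement, in which $\Pi_a=e^{-\lambda}\lambda^a/a!$.

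**Lemma 3.** *Fix $K$. Uniformly for $1\le j\le\ell^K$ and $0\le a,a'\le2\lambda$, with sums over $X<q\le2X$,*
$$
\sum_{\nu(q)=a}n_q=\pi X[\Pi_a+O(\ell^{-K})],\qquad
\sum_{\substack{\nu(q)=a\\ \nu(q+j)=a'}}n_qn_{q+j}=\mathfrak S_jX[\Pi_a\Pi_{a'}+O(\ell^{-K})].
$$
*Without the conditions on $\nu$, the second sum is $(1+o(1))\mathfrak S_jX$.*

Let $\mathcal A$ be the class of bands whose $\nu$ lies in a given subset of $[0,2\lambda]$, of Poisson probability $\rho\ge1/\ell$. Define $S(u,h)=\sum_{q\in\mathcal A\cap(u,u+h]}n_q$, where $h\to\infty$ and $h\le\ell^{O(1)}$. For a real $u$ uniform in $(X,2X]$, Lemma 3 gives $\mathbb ES\sim\pi\rho h$ and
$$
\mathbb ES^2=\frac hX\sum_{q\in\mathcal A}n_q^2+(2+o(1))\rho^2\sum_{j<h}(h-j)\mathfrak S_j .
$$
The last term is asymptotic to $(\pi\rho h)^2$. Consequently,
$$
\sum_{q\in\mathcal A}n_q^2=o(Xh\rho^2)\quad\Longrightarrow\quad \frac{S(u,h)}{\pi\rho h}\to1\ \text{ in mean square}. \tag{7}
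$$

## IV. Line shapes and the crossover frequency $\omega_R$

Choose $p$ uniformly among the vectors with $X<|p|^2\le2X$, and put $q=|p|^2$. Suppose that Eq. (2), evaluated at $\omega=2\pi\sqrt X/L$, has a limit $\kappa\in[-\infty,\infty]$. Equivalently, $(\log_2\tau-\lambda)/\sqrt\lambda\to\kappa$. Write $\Phi=\Phi(\kappa)$.

Call a band *large* if $\nu(q)\ge\log_2\tau+\lambda^{1/4}$, and *small* if $\nu(q)\le\min(\log_2\tau-\lambda^{1/4},2\lambda)$. By Lemma 3 and the central limit theorem, $p$ lies in a large band with probability $1-\Phi+o(1)$, and in a small one with probability $\Phi+o(1)$. Also, $n_q\to\infty$ in probability.

### A. Phonons in large bands

Center the window at $q$ and put $h=\sqrt{\tau_qn_q}$. Then $h\ge h_0\equiv\tau\,2^{\lambda^{1/4}/2}\gg\tau$, so the dispersive term in Eq. (3) is $o(h)$.

The influence of the other bands is measured by
$$
J=\tau\sum_{0<|j|\le W}\frac{n_{q+j}}{j^2+h_0^2}.
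$$
In the low range $J=0$. In the crossover range we average over $p$, using Lemma 3 for $|j|\le\ell^K$ and Cauchy–Schwarz with Eq. (5) for larger $|j|$. This gives $\mathbb EJ\lesssim\tau/h_0+\tau\ell^{2-K}$, which tends to zero for $K>A+2$.

For $w=q+h\zeta$, with $\zeta$ in a compact subset of the upper half-plane, the other bands contribute a real constant plus $O(hJ)$ to $\tau_qM_0(w)$. Hence
$$
\tau_qM_0(q+h\zeta)=b'-h/\zeta+o(h),
$$
with a real $b'\prec\tau/h+\tau\prec\sqrt\tau$. Equation (4) becomes $z=q-b'+h[\zeta+1/\zeta+o(1)]$. For $|\zeta|>1$ we have $\tau/\eta^2\lesssim1/n_q\to0$, so Lemma 2(i) gives $hG_{pp}(z)\to-1/\zeta$. As a function of $\zeta+1/\zeta$, this is the Stieltjes transform of the semicircle law of unit variance.

### B. Phonons in small bands

We may assume $\Phi>0$, so that $\tau\to\infty$. Equation (5) with $t=1/2$ gives
$$
\sum_{q\text{ small}}n_q^2\lesssim\tau\,2^{-\lambda^{1/4}}X(\ln\ell)^8=o(\tau X).
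$$
Thus $n_q/\tau\to0$ in probability for these phonons, and Eq. (7) applies with $h$ any fixed multiple of $\tau$.

Now examine a neighborhood of size $O(\tau)$ of a uniformly chosen real $u$. The small bands supply modes with density $\pi\Phi+o(1)$. The large bands number only $o(X/\tau)$, so with high probability none is present. The remaining bands contain $o(X)$ modes in total, and are negligible by Markov's inequality.

By Eq. (6), the directions of the modes in each such interval are asymptotically uniform. The bounded, direction-dependent shifts of Eq. (3) therefore preserve their uniform density. It follows that
$$
\tau_u^{-1}\sum_{p'}\delta_{(\varepsilon_{p'}-u)/\tau_u}\to\pi\Phi\,dx
$$
vaguely, in probability. The integral of $x^{-2}$ over $|x|>T$ against this measure, restricted to the window, has mean $O(1/T)$. We may thus integrate the kernel $(x-\zeta)^{-1}-x/(1+x^2)$ and obtain
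$$
M_0(u+\tau_u\zeta)=\mathrm{Re}\,M_0(u+i\tau_u)+i\pi^2\Phi+o(1). \tag{8}
$$
This holds locally uniformly in $\zeta$, for all $u$ outside a set $\mathcal B$ of measure $o(X)$.

We need Eq. (8) near a typical phonon, rather than near a typical $u$. The number of phonons in small bands with $[q-\tau,q)\subset\mathcal B$ is at most $\tau^{-1}\int_{\mathcal B}S(u,\tau)\,du$. This is $o(X)$ by Eq. (7) and Cauchy–Schwarz. Moving the window by at most $\tau$ changes $M_0$ by $o(1)$, so Eq. (8) holds with $u=q$ for almost all phonons in small bands.

Equation (4) and Lemma 2(i) now give
$$
G_{pp}(z)=\frac{1+o(1)}{\varepsilon_p-b'-z-i\pi^2\Phi\tau_q},
$$
with a real $b'\prec1$. This is the transform of a Lorentzian of half-width $\pi^2\Phi\tau_q$.

### C. The resulting law

Lemma 1 transfers both limits to
$$
\langle e_p,(\mathcal H-zm)^{-1}e_p\rangle=\sum_j\frac{|\langle e_p,\psi_j\rangle|^2}{E_j-z}.
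$$
The rescaled measures with these weights therefore converge vaguely. Since $E_j\langle e_p,m\psi_j\rangle=\varepsilon_p\langle e_p,\psi_j\rangle$, the line has the same vague limit. Its total weight is $N^{-1}\sum_xm_x\to1$, so the convergence is weak. Converting widths by $\delta\omega=\omega\,\delta E/2q$, with $\omega=2\pi\sqrt q/L$, we arrive at the main result.

**Theorem 1.** *Over the choice of the masses and of $p$:*

*(a) With probability $1-\Phi(\kappa)+o(1)$, we have $n_q\gg\tau$, and the line is a semicircle of standard deviation $\Delta\omega=\tfrac12\sigma\omega\sqrt{n_q/N}$.*

*(b) With probability $\Phi(\kappa)+o(1)$, we have $n_q\ll\tau$, and the line is a Lorentzian of half-width $\Gamma=\Phi(\kappa)\sigma^2\omega^3/8$.*

*In each case the line, suitably centered and divided by the stated width, is within $o(1)$ of the standard law in the Lévy metric.*

In the low range, the proof gives (a) for every sequence of phonons with $n_q\to\infty$.

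## V. A second crossover frequency $\omega_\dagger$

We now determine where the gaps close. Let the lattice be isotropic, and set $2\pi\sqrt X/L=L^{-1/2}(\ln L)^\beta$, so that $\tau$ is of order $\ell^{4\beta}$. Let $g(E)$ be the distance from a uniformly chosen $E\in(X,2X]$ to the nearest $E_j$. Without disorder, $g$ is typically at least of order $\sqrt\ell$, by Eq. (5).

Divide $(X,2X]$ into blocks of length about $L^{c/2}$, each with its own window. Almost all these windows are regular. On each one, $\varepsilon_p-|p|^2$ is constant up to $O(L^{-9/10})$, so we may take $D=\mathrm{diag}(|p|^2)$. All shifts are $\prec1$, and are negligible compared with the block length. We denote the coupling of a block by $\tau'\in[\tau,4\tau]$.

### A. Persistence of the gaps

Suppose $4\beta<2-\sqrt2$. Put $Y(w)=\sum_{q\le3X}n_q/(q-w)^2$, which bounds $M_0'(w)$ for real $w$, and let $\delta=1/\ln\ell$. Remove the intervals $|w-q|\le\sqrt{\tau n_q/\delta}$ and apply Markov's inequality to $Y$ on what remains. By Eq. (5),
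$$
\big|\{w:\tau Y(w)>\delta\}\big|\le4\sqrt{\tau/\delta}\sum_q\sqrt{n_q}\lesssim X\sqrt{\tau/\delta}\;\ell^{1/\sqrt2-1}=o(X).
$$
Since $Y$ is convex in each gap, the complement, cut at the block boundaries, consists of $O(X/\sqrt\ell)$ intervals. On them $\tau|M_0|\prec\tau Y+\tau\prec1$.

By Lemma 2(iii) and Lemma 1, the true spectrum avoids $O(X/\sqrt\ell)$ intervals that cover, in expectation, a fraction $1-o(1)$ of the range. Hence $\mathbb P(g\le\epsilon\sqrt\ell)\lesssim\epsilon+o(1)$.

### B. Closing of the gaps

Suppose $4\beta>2-\sqrt2$. Put $\alpha=1/\sqrt2$, and let $\mathcal A$ be the class $\nu(q)=\lfloor\alpha\lambda\rfloor$. Stirling's formula gives
$$
\rho=\ell^{-\gamma+o(1)},\qquad\gamma=1-\alpha+\alpha\ln\alpha=0.0478\ldots
$$
Equation (5) with $t=\alpha/2$ gives $\sum_{q\in\mathcal A}n_q^2\le X\ell^{\alpha\ln2-\gamma+o(1)}$. Since $\alpha\ln2+2\gamma=2-\sqrt2$, Eq. (7) applies with $h=\tau\rho$.

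Therefore all $u$ outside a set of measure $o(X)$ satisfy
$$
S(u,h)\ge2\rho h,\qquad \sup_{v>0}\sum_{q\le3X}\frac{n_qv}{(q-u)^2+v^2}\le\ln\ell. \tag{9}
$$
The second bound follows from the Hardy–Littlewood maximal inequality.

Let $\eta$ be either $\eta_1=\ell^{0.049}$ or $\eta_2=\ell^{0.099}$, and let $w=u+iv$ solve Eq. (4) for $z=E+i\eta$. Then $|w-z|\prec1$. The imaginary part of Eq. (4) gives
$$
\tau'\,\mathrm{Tr}|D-w|^{-2}<1. \tag{10}
$$
In particular $|\tau'M_0'(w)|<1$, so $du/dE=\mathrm{Re}\,[1-\tau'M_0'(w)]^{-1}>1/2$. Thus Eq. (9) holds at $u(E)$ for almost all $E$.

For such $E$, Eqs. (9) and (10) imply $2h^2/(h^2+v^2)<1$, that is, $v>h$. Since $\eta=o(h)$ and $y=(v-\eta)/\tau'$, we get $\rho/5\le y\le\ln\ell$. By Lemma 2(ii), with high probability,
$$
\mathrm{Im\,Tr}\,G(E+i\eta_1)\ge\rho/6,\qquad \mathrm{Im\,Tr}\,G(E+i\eta_2)\le2\ln\ell .
$$
Suppose $H$ had no eigenvalue within $\eta_2$ of $E$. Comparing term by term, the second trace would be at least $\eta_2/2\eta_1$ times the first. This is impossible, because $\rho\,\ell^{0.05}\gg\ln\ell$.

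Finally, apply Lemma 1 at unit height above the eigenvalue so found. Since $\|(\mathcal H-zm)^{-1}\|\lesssim1/\min_j|E_j-z|$, there is a true eigenvalue within $O(1)$ of its shifted position. We have proved:

**Theorem 2.** *For an isotropic lattice, let $\beta_\dagger=(2-\sqrt2)/4$.*

*(a) If $\beta<\beta_\dagger$, then $\mathbb P(g\le\epsilon\sqrt{\ln L})\le C\epsilon+o(1)$ for every $\epsilon>0$.*

*(b) If $\beta>\beta_\dagger$, then $g\le(\ln L)^{1/10}$ with probability $1-o(1)$.*

The exponent of the typical gap thus jumps at $\omega_\dagger=L^{-1/2}(\ln L)^{\beta_\dagger+o(1)}$. Since $\beta_\dagger=0.146\ldots$ and $(\ln2)/4=0.173\ldots$, we have $L^{-1/2}\ll\omega_\dagger\ll\omega_R$.

## VI. Application to phonon dynamics: decay of a plane wave

Start the lattice with $\phi=0$ and $\dot\phi=e_p$. The mass-weighted velocity autocorrelation is
$$
\langle e_p,m\dot\phi(t)\rangle=\mathrm{Re}\sum_j|\langle e_p,m\psi_j\rangle|^2e^{i\omega_jt}.
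$$
Its envelope $\bar c(t)$ is the modulus of this sum. For times of the order of the inverse width, the two cases of Theorem 1 give
$$
\bar c(t)=\frac{|J_1(2\Delta\omega\,t)|}{\Delta\omega\,t}+o(1)\qquad\text{and}\qquad \bar c(t)=e^{-\Gamma t}+o(1),
$$
where $J_1$ is a Bessel function. The first formula is an explicit master curve, for highly degenerate bands, of the kind found numerically in [1]. As $\kappa\to\infty$, the second gives the Rayleigh–Klemens rate $\sigma^2\omega^3/8$ [15].

## VII. Application to elasticity: a random bulk modulus

The theorems also cover one form of stiffness disorder, through the simplification that Hill [16] noted for solids with uniform shear modulus. Place displacement components $\mathbf u$ of unit mass on the edges of the square lattice, with energy
$$
\tfrac12\sum_xK_x(\mathrm{div}\,\mathbf u)_x^2+\tfrac12\mu\sum(\mathrm{curl}\,\mathbf u)^2 .
$$
Let the longitudinal moduli $K_x$ be independent, identically distributed, and bounded away from zero and infinity.

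The divergence of the equation of motion shows that $\phi=K\,\mathrm{div}\,\mathbf u$ obeys $K^{-1}\ddot\phi=\nabla^2\phi$. In units where $\mathbb EK^{-1}=1$, this is our model with $m=1/K$. Theorem 1 therefore describes the sound waves of this solid at any contrast, with $\sigma$ the standard deviation of $1/K$.

## VIII. Summary and discussion

For two-dimensional scalar lattices with mass disorder, we have proved the band-width law of [1] and found its prefactor, line shape and range of validity. We have also obtained its exact crossover to Rayleigh damping. The proposed power $L^{-1/2}$ is correct, but there are two crossovers, and each exceeds $L^{-1/2}$ by a diverging factor.

The two frequencies differ because they are set by different bands. The frequency axis is first covered by the bands that dominate $\sum\sqrt{n_q}$, which have $\nu\approx\lambda/\sqrt2$. Most phonons belong to the rarer bands that dominate $\sum n_q$, which have $\nu\approx\lambda$. Between $\omega_\dagger$ and $\omega_R$ the gaps have closed, yet a typical phonon still scatters within its own band, much faster than Rayleigh's law predicts.

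These results are asymptotic. The ratio $\omega_R/\omega_\dagger$ grows too slowly to be resolved in simulations, where the band-by-band comparison of $n_q$ with $\tau_q$ should be more useful. Our proofs do not cover coupled polarizations, general spring disorder, glasses, or $d>2$. The arithmetic of Sect. III does not depend on the type of disorder, so we expect the same separation in other isotropic two-dimensional solids, but this remains a conjecture.

## Appendix A: Elimination of distant modes

We use three standard results.

- *Matrix Hoeffding* [17]: for deterministic Hermitian $N\times N$ matrices $A_x$, $\|\sum\xi_xA_x\|\prec\|\sum A_x^2\|^{1/2}$.
- *Hanson–Wright* [18]: a quadratic form $\sum A_{xy}\xi_x\xi_y$ deviates from its mean by $\prec\|A\|_{\rm HS}$, the Hilbert–Schmidt norm.
- *Yurinskii's coupling* [19]: consider a sum of independent centered vectors in $\mathbb R^k$, whose third absolute moments add up to $\beta_3$. It can be coupled to a Gaussian vector of equal covariance so that their distance exceeds $3\epsilon$ with probability $\lesssim\Lambda(1+|\ln\Lambda|)$, where $\Lambda=k\beta_3\epsilon^{-3}$.

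Let $U=-u\xi$, and let $\Omega\ge0$ be diagonal in the plane-wave basis. Since $\langle x|\Omega^2|x\rangle=\mathrm{Tr}\,\Omega^2/N$, the first result with $A_x=u\,\Omega|x\rangle\langle x|\Omega$ gives
$$
\|\Omega U\Omega\|\prec\|\Omega\|\sqrt{\tau\,\mathrm{Tr}\,\Omega^2}. \tag{A1}
$$

Outside the window, $|\varepsilon_p-u|\gtrsim||p|^2-u|$. Hence $R=(1-P)(\mathcal H-u)^{-1}$ satisfies $\|R\|\lesssim1/W$ and $\mathrm{Tr}|R|\prec1$. Put $\theta=\sqrt{\tau/W}$, which is bounded by a negative power of $L$ in both ranges. Fix $c>0$ so small that $\theta L^c+L^{-1/5}\le L^{-5c}$. Equation (A1) with $\Omega^{-2}=\max(||p|^2-u|,W)$ gives
$$
\big\||R|^{1/2}U|R|^{1/2}\big\|\prec\theta,\qquad\big\||R|^{1/2}UP\big\|\prec\sqrt\tau,\qquad\|PUP\|\prec\sqrt{\tau W}.
$$

Let $|z'-u|\le2L^c\sqrt\tau$. Then $\mathcal H-z'm=\mathcal H-z'+(z'/u)U$, with $z'/u=1+O(L^{c-1})$. By a Neumann series, the block outside the window has inverse $|R|^{1/2}(\mathrm{sgn}\,R+F)|R|^{1/2}$, where $\|F\|\prec\theta L^c$. The Schur complement on the window is therefore
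$$
\mathcal C=D-z'+PUP-PURUP,
$$
up to an error of norm $\prec\sqrt\tau\,(\theta L^c+L^{-1/2})$.

The matrix $PURUP$ has mean $\tau_u(\mathrm{Tr}R)P$. By Hanson–Wright, its entries fluctuate by $\prec\tau\|R\|_{\rm HS}\prec\theta\sqrt\tau$.

The diagonal entries of $PUP$ equal $-u\bar\xi$, where $\bar\xi$ is the sample mean of $\xi$. Its other entries involve $k\prec W^2$ normalized real Fourier coefficients of $\xi$, for which $\beta_3\lesssim k^{3/2}/L$. With $\epsilon=L^{-1/5}$ we have $\Lambda\prec L^{-3/20}$. With high probability these entries thus equal those of $V$, up to $O(\sqrt\tau L^{-1/5})$.

Setting $b=u\bar\xi+\tau_u\mathrm{Tr}R\prec\sqrt\tau$ and $z'=z-b$, we obtain
$$
\mathcal C=H-z+\mathcal E,\qquad\max|\mathcal E_{pp'}|\prec\sqrt\tau L^{-5c}.
$$

To remove $\mathcal E$, put $\eta_0=L^c\sqrt\tau$, and now take $\Omega=(|D-u|+\eta_0)^{-1/2}$ on the window. Then $\mathrm{Tr}\,\Omega^2\prec1/\sqrt\tau$, so $\|\Omega\mathcal E\Omega\|\prec L^{-5c}$. Equation (A1) and the coupling give $\|\Omega V\Omega\|\prec L^{-c/2}$. Consequently $G_0=G(u+i\eta_0)$ satisfies $\|\Omega^{-1}G_0\Omega^{-1}\|\le2$.

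With $\zeta=z-u-i\eta_0$, the identity $G=G_0+\zeta G_0^2+\zeta^2G_0GG_0$ yields
$$
\|\Omega^{-1}G\Omega^{-1}\|\lesssim1+\eta_0\|G\|\lesssim L^{2c}.
$$
A final Neumann series shows that $\mathcal C$ is invertible, with $\|\mathcal C^{-1}-G\|\prec\eta_0^{-1}L^{4c-5c}=L^{-2c}/\sqrt\tau$. This proves Lemma 1.

## Appendix B: The self-consistent equation

Let $V_s$ have entries $B_{p-p'}(s)$, for $0\le s\le\tau_u$. Regularity of the window has two consequences, valid for any matrix $F$.

First, each $B_l$ occurs in at most two entries. The quadratic variation of $\mathrm{Tr}(F\,dV)$ is therefore at most $2\|F\|_{\rm HS}^2ds$.

Second,
$$
dV\,F\,dV=(\mathrm{Tr}F+\mathcal R[F])\,ds,\qquad \mathcal R[F]_{pp'}=F_{-p',-p}\mathbf 1_{p\ne\pm p'}-F_{pp}\delta_{pp'},
$$
where $\|\mathcal R[F]\|\le3\|F\|$ and $\|\mathcal R[F]\|_{\rm HS}\le\|F\|_{\rm HS}$.

Following [8], define $G_s=(D+V_s-z_s)^{-1}$ and $M_s=\mathrm{Tr}\,G_s$, with $\dot z_s=-M_s$ and $z_0=w$. The trace term cancels in Itô's formula, leaving
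$$
dG_s=-G_s\,dV\,G_s+G_s\mathcal R[G_s]G_s\,ds. \tag{B1}
$$

*Parts (i) and (ii).* Put $\eta_s=\mathrm{Im}\,z_s$. Then $d\eta_s=-\mathrm{Im}M_s\,ds$ and $\|G_s\|_{\rm HS}^2=\mathrm{Im}M_s/\eta_s$. By Eq. (B1), $M_s$ has drift at most $|d\eta_s|/\eta_s^2$ and quadratic variation at most $2|d\eta_s|/\eta_s^3$.

Compare $z_s$ with the line $z_s^0=w-sM_0(w)$, which ends at $z$. Stop the process if their distance reaches $\eta/2$. For the stopped process, integration of these bounds gives $\mathbb E|M_s-M_0|\le4/\mathrm{Im}\,z_s^0$. A second integration gives
$$
\mathbb E\sup_s|z_s-z_s^0|\le\frac4y\ln\Big(1+\frac{\tau_uy}{\eta}\Big)\le\frac{4\tau_u}\eta .
$$
Under either hypothesis the middle expression is $o(\eta)$. So with high probability the process is not stopped, and $z_{\tau_u}=z+o(\eta)$.

Equation (B1) changes $G_{pp}$ by $O_P(\sqrt\tau/\eta^2+\tau/\eta^3)$. Together with $\|dG/dz\|\le\eta^{-2}$, this proves (i). The trace changes by $O_P(1/\eta)$, which is $o(y)$ in case (ii). Together with $|d\,\mathrm{Tr}G/dz|\le\mathrm{Im\,Tr}\,G/\eta$, this proves (ii).

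*Part (iii).* For real $w$, put $Y_s=\mathrm{Tr}\,G_s^2$. Its drift is
$$
Y_s^2+\mathrm{Tr}(G_s^2\mathcal R[G_s^2])+2\mathrm{Tr}(G_s^3\mathcal R[G_s])\le4Y_s^2 .
$$
Stop when $Y_s$ reaches $\sqrt\delta/\tau_u$. Gronwall's inequality bounds the mean of the stopped process by $e^{4\sqrt\delta}\delta/\tau_u$, so stopping has probability $O(\sqrt\delta)$.

If neither endpoint is stopped, no eigenvalue meets either trajectory, and the interval between them stays empty. The logarithm of its length has derivative $-\mathrm{Tr}\,G_s^{(1)}G_s^{(2)}\ge-\sqrt\delta/\tau_u$, which gives the stated length.

The trace $M_s$ has drift at most $Y_s^{3/2}$ and quadratic variation at most $2Y_s^2ds$. Hence $M_s-M_0=O_P(\tau^{-1/2})$, which locates the endpoints. Different trajectories solve the same ordinary differential equation and cannot cross. This completes the proof of Lemma 2.

## Appendix C: Correlations between degeneracies

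We use the classical correspondence with hyperbolic lattice points [20]. To a pair with $|p|^2-|p'|^2=j$ associate
$$
Z=\begin{pmatrix}p_1+p_1'&p_2'+p_2\\p_2'-p_2&p_1-p_1'\end{pmatrix}.
$$
This is a bijection onto the integer matrices of determinant $j$ with $Z_{11}\equiv Z_{22}$ and $Z_{12}\equiv Z_{21}\pmod2$. With $q=|p'|^2$,
$$
\|Z\|_{\rm HS}^2=4q+2j=2j\cosh\mathrm{dist}(i,Zi).
$$
The condition $X<q\le2X$ thus places $Zi$ in a hyperbolic annulus of area $4\pi X/j$.

By the Hermite normal form, these matrices make up $O(j^2)$ orbits of the principal congruence group $\Gamma(2)$. Let $d$ be squarefree and coprime to $2j$. Since $\Gamma(2)/\Gamma(2d)\cong SL_2(\mathbb Z/d)$, each orbit splits into orbits of $\Gamma(2d)$, exactly one for each residue class modulo $d$ of determinant $j$.

We count each orbit by the smoothing argument of [21]. Selberg's theorem [20] states that the nonzero Laplace eigenvalues of $\Gamma(2d)\backslash\mathbb H$ are at least $3/16$. Integration over a disk of area $O(X)$ therefore has norm $O(X^{3/4})$ on functions of mean zero.

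Average both base points over disks of radius $\epsilon=X^{-1/12}$. These disks are embedded, because $\Gamma(2d)$ is normal in $SL_2(\mathbb Z)$ and the Hermite representatives have entries at most $j$. The smoothing error is $O(\epsilon X)$, and the spectral error is $O(\epsilon^{-2}X^{3/4})$. Each orbit consequently contributes
$$
\frac{C_0X}{j\,|SL_2(\mathbb Z/d)|}+O(X^{11/12}),
$$
with an absolute constant $C_0$.

For $d=1$, Estermann's theorem identifies the total main term as $\mathfrak S_jX$. For $d\le X^{o(1)}$, we find that $(p,p')$ is uniform among the solutions of $|p|^2-|p'|^2\equiv j\pmod d$, up to total variation $X^{-1/12+o(1)}$.

Under the uniform law, different primes are independent. A prime $\varpi\in\mathcal S$ exceeds $j$, so the events $\varpi\mid q$ and $\varpi\mid q+j$ are disjoint. Each has probability
$$
\frac{(2\varpi-1)(\varpi-1)}{\varpi^3-\varpi}=\frac2\varpi+O(\varpi^{-2}).
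$$
Let $T=\lceil C\lambda\rceil$ with $C$ large. A product of at most $2T$ primes from $\mathcal S$ is at most $y_1^{2T}=X^{o(1)}$. Summing over disjoint sets of primes gives, for $s,t\le T$,
$$
\mathbb E\binom{\nu(q)}s\binom{\nu(q+j)}t=\frac{\lambda^{s+t}}{s!\,t!}\big[1+O(T^2/y_0)\big]+O(X^{-1/13}).
$$
Now insert Bonferroni's expansion in both variables:
$$
\mathbf 1_{\nu=a}=\sum_{s=a}^{T-1}(-1)^{s-a}\binom sa\binom\nu s+O\left(2^T\binom\nu T\right).
$$
The result is $\Pi_a\Pi_{a'}$, with error
$$
\lesssim e^{2\lambda}(2\lambda)^T/T!+e^{4\lambda}T^2/y_0+X^{-1/14}.
$$
This is $O(\ell^{-K})$ if $C$ is large enough.

The first formula of Lemma 3 follows from the same expansion in one variable. Each residue class of $p$ modulo $d$ has $\pi X/d^2+O(\sqrt X)$ points in the annulus $X<|p|^2\le 2X$, and $\varpi$ divides $|p|^2$ for a fraction $(2\varpi-1)/\varpi^2$ of the classes. This proves Lemma 3.
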